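# Beyond Quadratic Speedups in Parallel Sampling from Entropically Independent Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study parallel reductions from sampling to counting for entropically independent distributions on the $k$-subsets of an $n$-element set. Anari, Burgess, Tian, and Vuong sampled these distributions approximately in $\widetilde O(k^{1/2+c})$ time, and later work achieved $\widetilde O(\sqrt k)$ for all distributions. We remove the square root. With the same unweighted counting oracle, an exact sample can be produced in expected time $\widetilde O(k^c)$ on polynomially many machines, for every constant $c>0$. With quasi-polynomially many machines the time is polylogarithmic, and $\Omega(\log k/\log\log k)$ rounds are necessary.

Our main technical contribution concerns noisy observations of a small random part of a sample. We prove that posterior expectations are close to low-degree polynomials in the observations, and that posterior cumulants have small operator norms. This lets us simulate stochastic localization without an oracle for exponential tilts.

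## 1 Introduction

A counting algorithm can usually be turned into a sampler with polynomial overhead [JVV86]. The conversion makes one random choice after another, so fast parallel counting does not immediately give fast parallel sampling.

Let $\mu$ be a distribution on $\binom{[n]}k$. A *counting oracle* receives $T\subseteq[n]$ and returns $\mathbb P_{S\sim\mu}[T\subseteq S]$. The sequential sampler draws the elements of $S$ one by one from conditional marginals, in $\widetilde O(k)$ parallel time. Here $\widetilde O$ hides powers of $\log(n/\epsilon)$, where $\epsilon$ is the error or failure probability.

Anari, Burgess, Tian, and Vuong [ABTV23] obtained a faster reduction when $\mu$ and its conditional distributions are entropically independent (Definition 4). Their main theorem gives total variation error $\epsilon$ in time $\widetilde O(\sqrt k\,(k/\epsilon)^c)$ on $(n/\epsilon)^{O(1/c)}$ machines.

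Algorithms for arbitrary distributions have since caught up. Anari, Gao, and Rubinstein [AGR24] achieved $\widetilde O(k^{2/3})$ and proved a lower bound of $\widetilde\Omega(k^{1/3})$. Anari et al. [Ana+25] then achieved exact sampling in expected time $\widetilde O(\sqrt k)$. Both algorithms apply here, by viewing a randomly ordered sample as an element of $[n]^k$. To our knowledge, $\widetilde O(\sqrt k)$ is the best bound for this oracle even under entropic independence. This raises the question:

> *How much faster is sampling via counting when $\mu$ is entropically independent?*

We show that the exponent of $k$ can be made arbitrarily small.

**Theorem 1** (Main; see Theorem 12 for the formal version). *Suppose that $\mu$ and all its conditional distributions are $O(1)$-entropically independent, and that a counting oracle is given. For every $c\in(0,1]$ and $\epsilon\in(0,\frac12]$, there is a PRAM algorithm that samples exactly from $\mu$ using $(n/\epsilon)^{O(1/c^3)}$ machines. Its parallel time is $\widetilde O((k/\epsilon)^c)$, both in expectation and with probability at least $1-\epsilon$.*

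Stopping at the time bound gives the guarantee of [ABTV23] without the factor $\sqrt k$, at the price of a larger polynomial number of machines. The parameter $c$ need not be constant. Taking $c=1/\log(4k)$ gives the following.

**Corollary 2.** *Under the same assumptions, $\mu$ can be sampled exactly in expected time $\log^{O(1)}n$ using $\exp(O(\log^4n))$ machines.*

For $n=2k$, this time is optimal up to the power of the logarithm.

**Theorem 3.** *Consider distributions on $\binom{[2k]}k$ whose conditional distributions are all $2$-entropically independent. An algorithm that samples each of them within total variation distance $\frac12$, using $\exp(\log^{O(1)}k)$ counting queries per round, needs $\Omega(\log k/\log\log k)$ rounds.*

**Remark** (What remains open). We do not obtain polylogarithmic time and polynomially many machines simultaneously. Whether there is such an RNC reduction for this oracle remains open.

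### 1.1 Techniques and algorithms

As in [ABTV23], we sample a batch of elements, condition on it, and repeat. Their batches are proposed from a product distribution, which limits the batch size to about $\sqrt k$. Ours contain roughly a $k^{-c/2}$ fraction of the remaining elements.

We generate the names of all elements of a batch together, one bit position at a time. Each vector of bits is produced by stochastic localization [Eld13, EM22], a diffusion whose drift is a posterior mean under Gaussian noise. The oracle does not supply this mean, so we approximate it by polynomial regression. The approximation is guaranteed only at typical points of the diffusion. We therefore advance by a high-order Taylor expansion around the current point.

**Algorithm 1** (Batched localization; parameters are set in Section 5).

1. While many elements remain:
   1. Choose a random set $A$ of positions in a randomly ordered sample.
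   2. For each bit position, run a discretized localization process for the bits of the elements at $A$. Predict long stretches of its path and verify them in parallel.
   3. Correct the batch by rejection sampling, and condition $\mu$ on it.
2. Draw the remaining elements sequentially.

### 1.2 Further related work

Stochastic localization was used for parallel discrete sampling in [Ana+23, ACV24]. These works give RNC samplers from a *weighted* counting oracle, assuming bounded covariance under every exponential tilt. They cover determinantal point processes, for which Theorem 1 gives no improvement. We assume neither the weighted oracle nor covariance bounds under tilts.

We use several existing ideas.

- Low-degree decompositions and approximations for dependent measures appear in [GLL22, CGMV26, MY26].
- Cumulants along stochastic localization, and the connection between Appell polynomials and Poincaré inequalities, appear in work on the KLS conjecture; see [BKL26, BK26].
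- Bounding a tensor network by ordering its factors follows [MS12].
- Verifying Gaussian steps by reflection comes from [DGGD25, HDSA25].
- Our final correction is the speculative rejection sampling of [Ana+25].
- The lower bound adapts the hidden-partition method of [KUW88, AGR24].

## 2 Overview

*Noisy observations.* Entropic independence gives two properties of a small random part of a sample: a Poincaré inequality, and insensitivity to conditioning on a few typical elements. In Section 4 we deduce that posterior expectations have low degree, up to a small error. The same argument gives a Poincaré inequality for the posterior, valid for test functions of low degree in the observations. Applying it to Appell polynomials bounds the posterior cumulants.

*Entropic independence.* In Section 5 we prove the main theorem. The low-degree approximation lets us estimate posterior moments from the oracle. The cumulant bounds show that an Itô–Taylor expansion of order $O(1/c)$ predicts the drift for time roughly $k^{-c/2}$. Two corrections then make the sample exact.

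*Hard instance.* Section 6 proves Theorem 3 using hidden parity constraints of geometrically increasing sizes. Section 7 contains the proofs of the preliminary lemmas.

## 3 Preliminaries

For a tensor $T$, let $|T|$ be the Euclidean norm of its entries. For a random tensor $F$, let $\|F\|=(\mathbb E|F|^2)^{1/2}$. Operator norms are written $\|\cdot\|_{\rm op}$.

Our PRAM has unit-cost oracle calls, real arithmetic (including floor and exponential), and uniform and Gaussian draws. A nonsingular linear system of size $D$ can be solved in $O(\log^2D)$ time on $D^{O(1)}$ machines [Csa76].

### 3.1 Entropic independence

Let $\mu_1$ be the law of a uniformly random element of $S\sim\mu$. The conditional distribution $\mu(\cdot\mid T)$ is the law of $S\setminus T$ given $T\subseteq S$.

**Definition 4** ([AJKPV22]). For $\alpha\in(0,1]$, the distribution $\mu$ is *$\frac1\alpha$-entropically independent* if every distribution $\nu$ on $\binom{[n]}k$ satisfies
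$$\mathcal D_{\rm KL}(\nu_1\,\|\,\mu_1)\le\frac1{\alpha k}\mathcal D_{\rm KL}(\nu\,\|\,\mu).$$

From now on, $\mu$ and all its conditional distributions have this property. We use it only through the following local-to-global estimates, proved in Section 7.

**Lemma 5.** *Let $\Lambda\ge1$ and $1\le K\le\alpha k/(100\Lambda)$. Let $X=(X_1,\dots,X_K)$ be the first $K$ elements of a uniformly ordered sample from $\mu$, and let $U\subseteq[K]$.*

1. *Conditioned on any value of $X_U$, every $f(X)$ satisfies $\operatorname{Var}f\le2\sum_{i\notin U}\mathbb E\operatorname{Var}(f\mid X_{-i})$.*
2. *If $|U|\le\Lambda$ and $\mathbb P[X_U=x_U]\ge e^{-\Lambda}$, conditioning on $X_U=x_U$ changes the law of $X_{-U}$ by at most $\frac14$ in total variation.*

### 3.2 Cumulants

For a random $\sigma\in\{\pm1\}^K$, put $\Phi(u)=\log\mathbb Ee^{\langle u,\sigma\rangle}$. Its cumulant tensors and Appell tensors are
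$$\kappa_j=\nabla^j\Phi(0),\qquad H_j(z)=\nabla_u^j\,e^{\langle u,z\rangle-\Phi(u)}\big|_{u=0}.$$
We have $\mathbb EH_j(\sigma)=0$ for $j\ge1$. Let $G_j=\mathbb E[H_j(\sigma)H_j(\sigma)^\intercal]$, a $K^j\times K^j$ matrix.

A *moment* is a number $\mathbb E\prod_{i\in V}\sigma_i$, and its order is $|V|$. Expansion over set partitions gives the following fact.

> **(P)** Each entry of $\kappa_j$ or $H_j(z)$ is a sum of at most $(j+1)^j$ terms. Up to sign, each term is a product of at most $j$ moments of order at most $j$, multiplied in the case of $H_j$ by a monomial in $z$.

Call the law of $\sigma$ *$(\lambda,R)$-tame* if, for all $a,b\ge1$ with $a+b\le R$, the tensor $\kappa_{a+b}$ has operator norm at most $\lambda^{a+b}$ as a $K^a\times K^b$ matrix. Tameness passes to subsets of coordinates.

**Lemma 6.** *If $\|G_j\|_{\rm op}\le\lambda^{2j}$ for $1\le j\le R$, then the law is $(R\lambda,R)$-tame.*

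## 4 Noisy observations

Let $X,K,\Lambda$ be as in Lemma 5. Fix $\chi:[n]\to\{\pm1\}$ and put $\sigma_i=\chi(X_i)$.

**Definition 7.** Let $0<\zeta\le t<1$. A *$(t,\zeta)$-view* $Y=(Y_1,\dots,Y_K)$ is obtained by passing each $X_i$ independently through a channel with a finite output alphabet. On every input, the channel outputs a blank $\bot$ with probability exactly $1-t$, and outputs each symbol with probability at least $\zeta$. An integer $p\ge1$ is *admissible* if
$$t\le(100p)^{-4}\qquad\text{and}\qquad\Lambda\ge10p\log(n/\zeta).$$

Fix a view and an admissible $p$. Set
$$\beta=10\sqrt{tp}\le\frac{t^{1/4}}{10\sqrt p},\qquad B=(n/\zeta)^p\ge t^{-p}.$$
Let $\Pi=\mathbb E[\,\cdot\mid Y]$. Let $\mathcal P_d$ be the span of the functions of at most $d$ coordinates of $Y$, and let $\Pi_d$ be the orthogonal projection onto $\mathcal P_d$.

### 4.1 Decomposition by degree

Given $X$, the coordinates of $Y$ are independent. For a function $F(x,y)$, let $E_i$ average $y_i$ over the channel with input $x_i$, and let $D_iF=F-F|_{y_i=\bot}$. Define
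$$F^{=U}=\prod_{i\in U}(I-E_i)\prod_{i\notin U}E_i\,F,\qquad F_U=\prod_{i\in U}D_i\prod_{i\notin U}E_i\,F .$$
The $F^{=U}$ are the mutually orthogonal Efron–Stein components of $F$. The coefficient $F_U$ depends on $(x,y_U)$ and vanishes if some coordinate of $y_U$ is blank. Moreover, $F^{=U}=\prod_{i\in U}(I-E_i)F_U$.

If $g$ vanishes when $y_i=\bot$, then $(E_ig)^2\le tE_ig^2$. Taking tensor products of this bound gives
$$\langle F,G\rangle=\sum_U\langle F_U,\Omega_UG_U\rangle,\qquad(1-t)^{|U|}I\preceq\Omega_U\preceq I,\tag{1}$$
for self-adjoint operators $\Omega_U$ on such coefficients. Put
$$a_d(F)^2=\sum_{|U|=d}\|F_U\|^2,\qquad\operatorname{tail}_d(F)^2=\sum_{|U|>d}\|F^{=U}\|^2 .$$
For $d\le p+1$, we have
$$\sum_{|U|=d}\|F^{=U}\|^2\le a_d(F)^2\le2\sum_{|U|=d}\|F^{=U}\|^2.\tag{2}$$

For fixed $x$, expand $Q\in\mathcal P_p$ in an orthonormal product basis. The squares of the basis functions of degree at most $p$ sum to at most $\sum_{j\le p}\binom Kj\zeta^{-j}\le B^2$ at every point. By Cauchy–Schwarz,
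$$\|Q\|_\infty\le B\|Q\|\qquad(Q\in\mathcal P_p).\tag{3}$$

A *test function* is a function $F(z,y)$, polynomial in $z\in\mathbb R^K$, evaluated at $(\sigma,Y)$. Its sup norm is taken over $z\in\{\pm1\}^K$ and all $y$. Define
$$\Gamma(F)=\sum_{l\ge1}\frac{(2\sqrt p)^l}{l!}\|\nabla_z^lF\|,\qquad\mathcal R(F)=6\Gamma(F)+B^{-4}\|F\|_\infty,\qquad\bar F_U=\mathbb E[F_U\mid Y_U].$$
Functions of $Y$ alone are test functions with $\Gamma=0$.

**Lemma 8.** *For every test function $F$ and $0\le d\le p$,*
$$\Big(\sum_{|U|=d}\|F_U-\bar F_U\|^2\Big)^{1/2}\le\beta a_{d+1}(F)+\mathcal R(F).$$

*Proof.* Write $\Gamma=\Gamma(F)$. We first bound $V_U=\mathbb E\operatorname{Var}(F_U\mid X_U,Y_U)$.

Let $\delta_iF$ be half the difference between $F$ and $F$ with $z_i$ negated. Taylor's formula and Minkowski's inequality give $\sum_i\|\delta_iF\|^2\le\Gamma^2/4$. The function $F'=F-\delta_iF$ does not depend on $\sigma_i$. For $i\notin U$, splitting $F'=F'|_{y_i=\bot}+D_iF'$ gives
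$$F_U=(F'|_{y_i=\bot})_U+(\delta_iF)_U+E_iF_{U\cup\{i\}}-E_i(\delta_iF)_{U\cup\{i\}}.$$
The first term does not depend on $X_i$. Given $X_U$, the variables $X_{-U}$ and $Y_U$ are independent, so Lemma 5(1) yields
$$V_U\le6\sum_{i\notin U}\Big(\|(\delta_iF)_U\|^2+t\|F_{U\cup\{i\}}\|^2+t\|(\delta_iF)_{U\cup\{i\}}\|^2\Big).$$
Summing and using (2), we obtain
$$\sum_{|U|=d}V_U\le6t(d+1)a_{d+1}(F)^2+3\Gamma^2.\tag{4}$$

Next we handle the dependence on $X_U$. Let $X'_U$ be a conditionally independent copy of $X_U$ given $Y_U$. Let $P,P'$ be the conditional laws of $X_{-U}$ at these two values. Write
$$f(w)=F_U(X_U,w,Y_U),\quad f'(w)=F_U(X'_U,w,Y_U),\quad\psi=\mathbb E_Pf,\quad\psi'=\mathbb E_{P'}f'.$$
Then $\|F_U-\bar F_U\|^2=V_U+\frac12\mathbb E(\psi-\psi')^2$.

Suppose that both values have prior probability at least $e^{-\Lambda}$. By Lemma 5(2), the measure $\min(P,P')$ has mass at least $\frac12$. Integrating the square of $\psi-\psi'=(\psi-f)+(f-f')+(f'-\psi')$ against it gives
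$$\tfrac12(\psi-\psi')^2\le3\operatorname{Var}_Pf+3\operatorname{Var}_{P'}f'+3\mathbb E_P(f-f')^2.$$
The operators defining $F_U$ do not involve $x_U$. Hence $f(w)$ and $f'(w)$ are values of one polynomial in $z$ at two points within distance $2\sqrt p$. Taylor's formula gives
$$|f-f'|\le\sum_{l\ge1}\frac{(2\sqrt p)^l}{l!}\,\big|(\nabla_z^lF)_U(X_U,w,Y_U)\big|.$$
By Minkowski's inequality and (2), $\sum_{|U|=d}\mathbb E\,\mathbb E_P(f-f')^2\le2\Gamma^2$.

One of the two values has prior probability below $e^{-\Lambda}$ with probability at most $2n^de^{-\Lambda}$. Since $|F_U|\le2^d\|F\|_\infty$, these events contribute at most $4(4Kn)^de^{-\Lambda}\|F\|_\infty^2\le B^{-8}\|F\|_\infty^2$ in total. Thus
$$\sum_{|U|=d}\|F_U-\bar F_U\|^2\le7\sum_{|U|=d}V_U+6\Gamma^2+B^{-8}\|F\|_\infty^2.$$
Insert (4), use $42t(d+1)\le\beta^2$, and take square roots. ∎

Orthogonality to $\mathcal P_p$ controls the means $\bar F_U$ as well.

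**Lemma 9.** *If a test function $F$ is orthogonal to $\mathcal P_p$, then for $0\le d\le p$,*
$$\max_{j\le d}a_j(F)\le2\beta a_{d+1}(F)+2\mathcal R(F).$$

*Proof.* Write $a_j=a_j(F)$ and $\bar a^2=\sum_{|U|=d}\|\bar F_U\|^2$. We construct $Q\in\mathcal P_d$ with
$$Q_U=\bar F_U\quad(|U|=d),\qquad\bar Q_U=0\quad(|U|<d).$$
If $g(Y_V)$ vanishes whenever one of its arguments is blank, then $g_V=g$, and $g_U=0$ unless $U\subseteq V$. So we may start from $Q=\sum_{|U|=d}\bar F_U$ and, for $j=d-1,\dots,0$ in turn, subtract the current $\sum_{|V|=j}\bar Q_V$.

Lemma 8 and (3) give $a_j(Q)\le\beta a_{j+1}(Q)+B^{-3}\|Q\|$ for $j<d$. Put $\Sigma=\sum_{j<d}a_j(Q)$. Since $\|Q\|\le\Sigma+\bar a$ and $pB^{-3}\le\beta/2$, summing gives $\Sigma\le\frac32\beta(\Sigma+\bar a)$. Hence $\Sigma\le2\beta\bar a$.

Now expand $\langle F,Q\rangle=0$ using (1). As $\langle F_U,\bar F_U\rangle=\|\bar F_U\|^2$, we get
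$$\bar a^2\le td\,a_d\,\bar a+2\beta\bar a\max_{j\le d}a_j.$$
Together with Lemma 8, this gives
$$a_d\le(tp+2\beta)\max_{j\le d}a_j+\beta a_{d+1}+\mathcal R(F).$$
Apply this at every degree up to $d$, take the maximum, and use $tp+3\beta\le\frac12$. ∎

### 4.2 Low-degree approximation

**Corollary 10.**

1. *If $|F(X,Y)|\le1$ and $0\le d\le p$, then $\|\Pi F-\Pi_pF\|\le\operatorname{tail}_d(F)+t^{(p-d)/8}$.*
2. *If $|f_0(X)|,\dots,|f_v(X)|\le1$ and $p_0\ge1$ is an integer with $vp_0\le p$, then $\operatorname{tail}_{vp_0}\big(f_0\prod_{i=1}^v\Pi f_i\big)\le v\,t^{p_0/8}$.*
3. *If $F$ is a test function with $\Pi F=0$, then $\|F\|\le17\sqrt p\,\Gamma(F)+2\operatorname{tail}_p(F)+t^p\|F\|_\infty$.*

*Proof.* For the first claim, let $\phi=\Pi F-\Pi_pF$. This is a function of $Y$ orthogonal to $\mathcal P_p$. It satisfies $\|\phi\|\le1$ and, by (3), $\|\phi\|_\infty\le2B$. Iterating Lemma 9 gives
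$$\max_{j\le d}a_j(\phi)\le\sqrt2\,(2\beta)^{p+1-d}+5B^{-3}.$$
The part of $\phi$ of degree at most $d$ has norm at most $\sqrt{d+1}$ times this, which is at most $t^{(p-d)/4}$. Therefore
$$\|\phi\|^2=\langle F,\phi\rangle\le t^{(p-d)/4}+\operatorname{tail}_d(F)\|\phi\|,$$
and the claim follows.

For the second, multiplication by a function of $X$ bounded by $1$ does not increase tails. Write $\prod_{i\le v}\Pi f_i=\Pi\big(f_v\prod_{i<v}\Pi f_i\big)$. Induct on $v$, applying the first claim with degrees $(v-1)p_0$ and $vp_0$.

For the third, (2) gives $\|F\|\le\sqrt{p+1}\max_{j\le p}a_j(F)+\operatorname{tail}_p(F)$ and $a_{p+1}(F)\le\sqrt2\operatorname{tail}_p(F)$. Apply Lemma 9 with $d=p$. ∎

### 4.3 Posterior cumulants

**Proposition 11.** *For integers $R,q\ge1$, there is an integer $p=O(R^2q^2\log(2KR))$, depending only on $R,q,K$, with the following property. If $p$ is admissible, the law of $\sigma$ given $Y$ is $(400R^2p,R)$-tame except with probability $RK^R16^{-q}$.*

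*Proof.* Take $p=4Rq\,p_0$, where $p_0=\lceil CRq\log(2KR)\rceil$ for a large absolute constant $C$. Let $H_j,G_j$ refer to the posterior, so that they depend on $Y$.

Fix $1\le j\le R$. The matrix $G_j^q$ is a tensor symmetric in its $j$ row indices. For $0\le i\le j$, let $F_i$ be the contraction of $H_i(z)$ with $i$ of those indices. Then
$$\Pi F_i=0\quad(i\ge1),\qquad\nabla_z^lF_i=\frac{i!}{(i-l)!}F_{i-l}\quad(l\le i),$$
$$\|F_0\|^2=\mathbb E\operatorname{tr}G_j^{2q},\qquad\|F_j\|^2=\mathbb E\operatorname{tr}G_j^{2q+1}.$$

By (P), every entry of $F_i$ is a sum of $(2KR)^{O(Rq)}$ signed terms. Each term is a monomial in $z$ times at most $4Rq$ posterior moments. Apply Corollary 10(3) entrywise. By Corollary 10(2) and the choice of $p_0$, its last two terms sum to at most $1$ over all entries. Minkowski's inequality then gives
$$\|F_i\|\le17\sqrt p\sum_{l=1}^i\binom il(2\sqrt p)^l\|F_{i-l}\|+1\qquad(1\le i\le j).$$
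Put $\lambda=100Rp$. Since $\sum_{l\ge1}(2R\sqrt p/\lambda)^l\le1/(49\sqrt p)$, induction yields $\|F_i\|\le\lambda^i(\|F_0\|+1)$. With $\theta=4\lambda^{2j}$, we obtain
$$\mathbb E\operatorname{tr}G_j^{2q+1}\le\tfrac\theta2\big(\mathbb E\operatorname{tr}G_j^{2q}+1\big).$$
Applying $x^{2q}\le\theta^{2q}+x^{2q+1}/\theta$ to the eigenvalues shows that $\mathbb E\operatorname{tr}G_j^{2q+1}\le2K^j\theta^{2q+1}$. By Markov's inequality, $\|G_j\|_{\rm op}\le4\theta\le(4\lambda)^{2j}$ except with probability $K^j16^{-q}$. Take a union bound over $j$ and apply Lemma 6. ∎

## 5 Entropically independent distributions

**Theorem 12.** *Let $\mu$ on $\binom{[n]}k$ and all its conditional distributions be $\frac1\alpha$-entropically independent. Let $c\in(0,1]$ and $\epsilon\in(0,\frac12]$. Given $\alpha$ and a counting oracle, one can sample exactly from $\mu$ using $n^{O(1/c^2)}(k/\epsilon)^{O(1/c^3)}$ machines. The parallel time is*
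$$\alpha^{-1}(k/\epsilon)^c\log^{O(1)}(n/\epsilon),$$
*both in expectation and with probability at least $1-\epsilon$. All implied constants are absolute.*

Put $N=\lceil k/\epsilon\rceil$ and $L=\log(nN)$. We may assume $c\ge1/\log N$, since raising $c$ to this value changes the time bound by a constant factor. Set
$$r=\lceil2000/c\rceil,\qquad h=N^{-20},\qquad s_*=\lceil1000\log N\rceil,$$
$$\rho=N^{-C_1r},\qquad\Lambda=L^{C_2},\qquad t=\frac1{N^{c/2}\Lambda}.$$
We choose the integer constant $C_1$ large, and then $C_2$ large. Below, the constants in $N^{O(r)}$ depend on neither, and those in $L^{O(r)}$ do not depend on $C_2$.

If $\alpha^{-1}N^c\Lambda^4\ge k$, the sequential sampler proves the theorem, so assume otherwise. In particular, $N$ is large, and $r$, $1/t$ and $\lceil\log_2n\rceil(s_*+1)$ are at most $N$.

Consider a batch at which $k'$ elements remain. Let $X$ be as in Lemma 5 for the current conditional distribution, with $K=\lfloor\alpha k'/(100\Lambda)\rfloor\ge1$. Include each $i\in[K]$ in $A$ independently with probability $t$. Our task is to sample $(A,X_A)$. The oracle supplies all marginals of $X$: for distinct entries $x_V$,
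$$\mathbb P[X_V=x_V]=\frac{\mathbb P[\{x_i:i\in V\}\subseteq S]}{k'(k'-1)\cdots(k'-|V|+1)},\tag{5}$$
where $S$ follows the current conditional distribution.

### 5.1 Estimating posterior moments

Encode elements of $[n]$ by $\lceil\log_2n\rceil$ signs, which we call bits. Fix a bit position, and let $\sigma_i$ be that bit of $X_i$. For an independent standard Brownian motion $\mathsf B$ in $\mathbb R^A$, let
$$Z_s=s\sigma_A+\mathsf B_s\qquad(0\le s\le s_*).$$
The *state* $\mathcal O_s$ consists of $A$, the earlier bits of $X_A$, and $Z_s$.

Put $\Phi(z)=\log\mathbb E[e^{\langle z,\sigma_A\rangle}\mid\mathcal O_0]$ and $m=\nabla\Phi$. By Bayes' rule, observing the path up to time $s$ reweights the law of $X$ by $e^{\langle Z_s,\sigma_A\rangle}$. The posterior cumulants of $\sigma_A$ are therefore $\kappa_j=\nabla^j\Phi(Z_s)$.

We use the standard innovation representation of stochastic localization (see [EM22]): given $\mathcal O_0$,
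$$dZ_s=m(Z_s)\,ds+dW_s,\tag{6}$$
where $W$ is a Brownian motion in the filtration of the observations. Since $|\nabla m|\le K$, this equation has a unique strong solution.

**Lemma 13.** *Fix a bit position and a time $s\le s_*$.*

1. *From $\mathcal O_s$ one can deterministically compute estimates in $[-1,1]$ of all posterior moments of $\sigma_A$ of order at most $2r$, with expected maximum error $N^{O(r)}\rho$. This takes $L^{O(1)}$ time on $n^{O(r^2)}N^{O(r^3)}$ machines.*
2. *Except with probability $N^{O(r)}\rho$, the posterior of $\sigma_A$ is $(L^{O(1)},2r)$-tame. The exponent does not depend on $C_2$.*

*Proof.* For $i\notin A$, put $Y_i^\circ=\bot$. For $i\in A$, let $Y_i^\circ$ consist of the earlier bits of $X_i$ and the integer $\lfloor Z_{s,i}/\rho\rfloor$. Moving $Z_s$ within a rounding cell changes posterior probabilities by factors $e^{\pm2K\rho}$. Hence the laws of $X$ given $\mathcal O_s$ and given $Y^\circ$ are within $O(K\rho)$ in total variation.

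Modify the non-blank part of this channel in three ways. Restrict the integer to $[-\rho^{-2},\rho^{-2}]$, approximate the Gaussian cell probabilities by Riemann sums to total error $\rho$, and mix in the uniform distribution with weight $\rho$. The result is an explicit $(t,\zeta)$-view $Y$, with at most $3n\rho^{-2}$ non-blank symbols and $\zeta=t\rho^3/(3n)$.

The laws of $(X,Y)$ and $(X,Y^\circ)$ are within $O(K\rho)$. Let $P_y$ be the law of $X$ given $Y=y$, defined arbitrarily outside the alphabet. When two joint laws are within $\delta$, their conditional laws are within $2\delta$ on average. Thus
$$\mathbb E\,d_{\rm TV}\big(\operatorname{Law}(X\mid\mathcal O_s),P_{Y^\circ}\big)=O(K\rho),\qquad d_{\rm TV}(Y,Y^\circ)=O(K\rho).\tag{7}$$
We have $r=O(L)$ and $\log(n/\zeta)=O(L^2)$. So, for large $C_2$, both degrees used below are admissible.

For the first claim, take $p=O(r^2)$ with $t^{p/8}\le\rho$. For a monomial $f$ in $\sigma$, Corollary 10(1) with $d=0$ gives $\|\Pi f-\Pi_pf\|\le\rho$. Our estimate is $(\Pi_pf)(Y^\circ)$ clipped to $[-1,1]$, or zero if $Y^\circ$ is outside the alphabet. By (7), its expected error is $O(K\rho)$. Sum this over the $N^{O(r)}$ monomials.

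To compute $\Pi_pf$, use the basis of indicators $\mathbf 1[Y_U=y_U]$ with $|U|\le p$ and $y_U$ free of blanks. It has $n^{O(r^2)}N^{O(r^3)}$ elements. Its Gram matrix is nonsingular because $Y$ has full support. Each entry of the normal equations involves at most $2p+2r$ coordinates of $X$, and is computed from (5) by enumeration. We then solve these equations in parallel.

For the second claim, apply Proposition 11 with $R=2r$ and $q=\lceil\log(1/\rho)\rceil=O(L^2)$. By (7), the law of $\sigma$ under $P_{Y^\circ}$ is $(L^{O(1)},2r)$-tame except with probability $N^{O(r)}\rho$. By (P), (7) and Markov's inequality, its cumulants of order at most $2r$ are within Euclidean distance $1$ of the true posterior cumulants, again except with probability $N^{O(r)}\rho$. ∎

Write $\hat m(\mathcal O_s)\in[-1,1]^A$ for the resulting estimate of the posterior mean. For large $C_1$,
$$\mathbb E|\hat m(\mathcal O_s)-m(Z_s)|\le h^{20}.\tag{8}$$

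### 5.2 Predicting the drift

Let $\mathcal L_0=\frac12\Delta+m\cdot\nabla$ and $\mathcal L_1=\nabla$. For a binary word $w=(w_1,\dots,w_j)$, put $\Theta_w=\mathcal L_{w_j}\cdots\mathcal L_{w_1}m$.

**Lemma 14.** *Let $|w|\le r$. Each entry of $\Theta_w(Z_s)$ is an explicit polynomial of degree at most $2r$ in the posterior moments of order at most $2r$. Its coefficients have total absolute value $N^{O(r)}$. If the posterior is $(\lambda,2r)$-tame with $\lambda\ge1$, then*
$$|\Theta_w(Z_s)|\le\sqrt K\,(9r^3\lambda^2)^r.$$

*Proof.* The empty word is immediate. Since $|\sigma_A|^2=|A|$, we have $\Delta\Phi+|\nabla\Phi|^2=|A|$. Differentiating along a nonempty list $J$ of indices gives
$$\mathcal L_0\kappa_J=-\frac12\sum_{\emptyset\ne I\subsetneq J}\ \sum_a\kappa_{I,a}\,\kappa_{J\setminus I,a}.\tag{9}$$
In particular, $\mathcal L_0m=0$. Also $\mathcal L_1m=\kappa_2$.

A *diagram* is an ordered product of cumulant tensors in which some pairs of indices from distinct factors are contracted. One free index is the input, and the other free indices are outputs. An index is *incoming* if it is the input or is contracted with an earlier factor. Otherwise it is *outgoing*. We require every factor to have an index of each kind.

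Apply the factors in order, each as a matrix from its incoming to its outgoing indices, tensored with an identity. Under tameness, this shows that a diagram of total order at most $2r$ has operator norm at most $\lambda^{2r}$ from input to outputs. Its Euclidean norm is thus at most $\sqrt K\lambda^{2r}$.

The tensor $\kappa_2$ is a diagram. By the product rule and (9), applying $\mathcal L_1$ or $\mathcal L_0$ to a diagram produces terms of three types:

- one factor gains an output index;
- two factors gain a contracted pair of indices;
- one factor splits into two factors joined by a new contraction, each keeping some of the old indices.

The first two types are diagrams. In a split, the old indices include both kinds and are divided into two nonempty parts. So we can name the parts such that the first has an incoming index and the second has an outgoing one. Placing them consecutively in this order gives a diagram. Each operation raises the total order by at most $2$.

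To bound the coefficients, give a diagram with factor orders $o_1,o_2,\dots$ the weight $\prod_io_i!$. The three types multiply the total weight by at most $3r$, by at most $(3r)^2/2$, and by at most
$$\frac12\sum_i\sum_{a=1}^{o_i-1}(a+1)(o_i-a+1)\le4r^3,$$
respectively. Hence the coefficients of the diagrams in $\Theta_w$ have total absolute value at most $(9r^3)^r$. This proves the norm bound. The first assertion follows from (P). ∎

**Lemma 15.** *Let $u\in[0,t]$ be a multiple of $h$, with $s+u\le s_*$. From $\mathcal O_s$ and the increments of $W$ on $[s,s+u]$, one can compute a vector $\bar m_u$ such that*
$$\mathbb E|\bar m_u-m(Z_{s+u})|\le h^{20},$$
*within the time and machine bounds of Lemma 13.*

*Proof.* Write $dW^0_v=dv$ and $dW^1_v=dW_v$. Repeated use of Itô's formula in (6) gives the Itô–Taylor expansion (see [KP92, Chapter 5])
$$m(Z_{s+u})=\sum_{|w|<r}\Theta_w(Z_s)\cdot I_w+\mathrm{Rem},\qquad I_w=\int_{s<v_j<\dots<v_1<s+u}dW^{w_j}_{v_j}\otimes\dots\otimes dW^{w_1}_{v_1}.$$
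The remainder is the sum of these integrals over $|w|=r$, with $\Theta_w(Z_{v_r})$ as the innermost integrand.

By Lemmas 13 and 14, $\|\Theta_w(Z_v)\|\le\sqrt KL^{O(r)}+N^{O(r)}\sqrt\rho$ for all $v\le s_*$. The last term is at most $1$ for large $C_1$. Each integration multiplies the supremum of the $L^2$ norm by at most $\sqrt t$, by Itô's isometry or the triangle inequality. So, for large $C_2$,
$$\|\mathrm{Rem}\|\le t^{r/2}\sqrt KL^{O(r)}\le\sqrt KN^{-cr/4}\le h^{20}/2.$$

To define $\bar m_u$, drop the remainder and evaluate each $\Theta_w$ at the estimated moments. Replace each $I_w$ by its iterated left-endpoint sum on a grid of mesh $\rho$. These sums take at most $r$ parallel prefix computations.

Each level of integration adds at most $\sqrt\rho$ to the $L^2$ error of an entry. Given $\mathcal O_s$, every entry of an iterated sum has $L^2$ norm at most $1$. By Lemmas 13 and 14, the two substitutions therefore cost at most $N^{O(r)}\sqrt\rho\le h^{20}/2$ in expectation. ∎

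### 5.3 Sampling a batch exactly

The *transcript* of a batch lists $A$ and then, for each bit position, $Z_h,Z_{2h},\dots,Z_{s_*}$ followed by $\sigma_A$. Let $\pi$ be its law. It is a Markov chain on states, with at most $N/h$ transitions after $A$ is drawn.

We compare $\pi$ with an explicit chain $\nu$. This chain draws $A$ in the same way. It draws each increment of $Z$ from $\mathcal N(h\hat m(\mathcal O_s),hI)$, and ends each bit position with $\sigma_A=\operatorname{sign}(Z_{s_*})$.

Call a state with $s<s_*$ *good* if
$$|\hat m(\mathcal O_s)-m(Z_s)|\le h\qquad\text{and}\qquad\sum_u\mathbb E\big[\,|\bar m_u-m(Z_{s+u})|\ \big|\ \mathcal O_s\big]\le h.$$
Here the sum is over the at most $1/h$ offsets of Lemma 15, and the expectation is under (6). Call a state with $s=s_*$ good if $\sigma_A=\operatorname{sign}(Z_{s_*})$ has posterior probability at least $1-h^2$. All other states, including impossible ones, are *bad*.

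The signs are wrong with probability at most $Ke^{-s_*/2}\le h^{20}$. Together with (8), Lemma 15 and Markov's inequality, this gives
$$\pi[\text{some state is bad}]\le(N/h)\cdot2h^{18}\le h^{16}.\tag{10}$$

**Lemma 16.** *We have $d_{\rm TV}(\nu,\pi)\le N^{-8}$ and $\nu[\text{some state is bad}]\le2h^8$.*

*Proof.* Consider a good state with $s<s_*$. Write the increment under $\nu$ as $h\hat m+\sqrt h\,\xi$, with $\xi$ standard Gaussian. The ratio of the transition density of $\pi$ to that of $\nu$ is
$$\ell=\mathbb E_\sigma e^\theta,\qquad\theta=\sqrt h\langle\sigma_A-\hat m,\xi\rangle-\tfrac h2|\sigma_A-\hat m|^2,$$
where $\mathbb E_\sigma$ is the posterior expectation.

Both $\mathbb E_\sigma\theta$ and $e^\theta-1-\theta$ have $L^4(\xi)$ norm $O(hK)$. Hence so does $\ell-1$. By Jensen's inequality, $1/\ell\le e^{-\mathbb E_\sigma\theta}$, which has $L^2(\xi)$ norm $O(1)$. Since $\mathbb E_\xi\ell=1$, Cauchy–Schwarz gives
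$$\mathbb E_\xi[1/\ell]=1+\mathbb E_\xi[(\ell-1)^2/\ell]=1+O(h^2K^2).$$
So the $\chi^2$-divergence of this transition of $\nu$ from that of $\pi$ is $O(h^2K^2)$. The same bound holds at a good state with $s=s_*$.

Let $\nu'$ use the transitions of $\nu$ at good states and those of $\pi$ at bad states. Multiplying over transitions gives $\mathbb E_\pi[(d\nu'/d\pi)^2]\le1+O(hN^3)$. Thus $d_{\rm TV}(\nu',\pi)=O(N^{-8.5})$. By Cauchy–Schwarz and (10), $\nu'$ visits a bad state with probability at most $2h^8$. Both claims follow because $\nu$ and $\nu'$ agree until the first bad state. ∎

**Lemma 17.** *One can sample exactly from $\nu$ in time $L^{O(1)}/t$, both in expectation and with probability at least $1-N^{-5}$, on $n^{O(r^2)}N^{O(r^3)}$ machines.*

*Proof.* We work in rounds. From a state $\mathcal O_s$ with $s<s_*$, draw fresh Brownian increments and compute all predictions $\bar m_u$ with $u\le t$ and $s+u<s_*$. Propose the increments
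$$h\bar m_u+W_{s+u+h}-W_{s+u}.$$
Let $\bar Z_u$ be the proposed position at offset $u$. Compute $\hat m$ at all proposed states in parallel.

Given the past, the proposal at offset $u$ has density $f=\mathcal N(h\bar m_u,hI)$, whereas $\nu$ requires $g=\mathcal N(h\hat m,hI)$. Keep the proposal with probability $\min(1,g/f)$. Otherwise reflect it in the hyperplane bisecting the two means. Reflection maps $(f-g)_+$ to $(g-f)_+$, so the result has density $g$. Discard everything after the first reflection. The retained path follows $\nu$ exactly, and every round makes at least one transition.

Suppose that the round starts at a good state. Let $Z$ solve (6) from this state with the same $W$. Then
$$\bar Z_u-Z_{s+u}=\sum_{v<u}h\big(\bar m_v-m(Z_{s+v})\big)+\sum_{v<u}\int_0^h\big(m(Z_{s+v})-m(Z_{s+v+y})\big)\,dy,$$
where $v$ ranges over multiples of $h$. The first sum has expected norm at most $h^2$. As $dm(Z)=\kappa_2\,dW$ and $|\kappa_2|\le K$, the terms of the second sum are orthogonal, each with $L^2$ norm at most $Kh^{3/2}$. Therefore $\mathbb E|\bar Z_u-Z_{s+u}|\le2hK$, and
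$$\mathbb E|\bar m_u-m(\bar Z_u)|\le h+2hK^2.$$

A reflection has conditional probability $d_{\rm TV}(f,g)\le\sqrt h\,|\bar m_u-\hat m|$. Call a round *unlucky* if it starts at a good state and its first reflection occurs at a good state. Summing over offsets, every round is unlucky with conditional probability at most $4\sqrt hK^2\le N^{-7}$.

At most $D_0=O(L^2/t)\le N$ rounds have no reflection. If a bad state is visited, there are still at most $N/h$ rounds. By Lemma 16, the total number $D$ of rounds satisfies
$$\mathbb ED\le D_0+N^{-7}\,\mathbb ED+2h^8N/h.$$
Hence $\mathbb ED=O(D_0)$. Also $\mathbb P[D>D_0]\le N^{-7}\,\mathbb ED+2h^8\le N^{-5}$. Each round takes $L^{O(1)}$ time. ∎

**Lemma 18.** *One can sample $(A,X_A)$ exactly in time $L^{O(1)}/t$, both in expectation and with probability at least $1-2N^{-5}$, on $n^{O(r^2)}N^{O(r^3)}$ machines.*

*Proof.* We can evaluate both transcript densities in $L^{O(1)}$ time. For $\nu$, evaluate $\hat m$ at all states in parallel. For $\pi$, the transcript specifies a value $x_A$. Its density is $\mathbb P[A]\,\mathbb P[X_A=x_A]$ times the $\mathcal N(h\sigma_A,hI)$ densities of the increments, and (5) gives the second factor.

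We can also draw from $\pi$ in time $kL^{O(1)}$: draw $A$, draw $X_A$ sequentially, and then draw the Gaussians.

Now apply speculative rejection sampling [Ana+25]. Draw from $\nu$ and accept with probability $\min(1,\pi/\nu)$. Upon rejection, draw independent transcripts from $\pi$, accept each with probability $(1-\nu/\pi)_+$, and return the first accepted one. The output density is $\min(\pi,\nu)+(\pi-\nu)_+=\pi$.

The fallback is entered with probability $\delta=d_{\rm TV}(\nu,\pi)\le N^{-8}$, and each of its trials succeeds with probability $\delta$. Run $N$ trials at a time. The fallback then contributes at most $(\delta+1/N)\,kL^{O(1)}=L^{O(1)}$ to the expected time. Lemma 17 completes the proof. ∎

### 5.4 Proof of Theorem 12

While $K=\lfloor\alpha k'/(100\Lambda)\rfloor\ge16L/t$, sample a batch by Lemma 18 and condition on its elements. Then finish sequentially. The positions $A$ are independent of the ordered sample. So, given $(A,X_A)$, the remaining elements follow the corresponding conditional distribution. The output thus has law exactly $\mu$.

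By a Chernoff bound, each batch has $|A|\ge tK/2$ with conditional probability at least $1-e^{-2L}\ge1-N^{-2}$. Such a batch removes at least an $\alpha t/(400\Lambda)$ fraction of the remaining elements. Hence $O(\Lambda L/(\alpha t))$ such batches suffice, and the expected number of batches is of the same order. The sequential phase also has $O(\Lambda L/(\alpha t))$ steps.

The expected time is therefore
$$\frac{\Lambda L^{O(1)}}{\alpha t^2}=\alpha^{-1}N^cL^{O(1)}.$$
By a union bound over at most $k$ batches, the same bound holds except with probability $k(N^{-2}+2N^{-5})\le\epsilon$. The machine bound follows from $r=O(1/c)$. ∎

## 6 Hard instance

*Proof of Theorem 3.* Let $Q\ge k$ bound the number of queries per round. Put $g=\lceil10\log Q\rceil$ and $s_j=(10g)^j$. Let $J$ be the largest integer with $s_{J+1}\le k$. Then $J=\Omega(\log k/\log\log k)$.

Choose uniformly random disjoint blocks in $[k]$, with $g$ blocks of size $s_j$ at each level $j=1,\dots,J$. They cover at most $k/5$ coordinates. Give each block an independent uniform parity. Let $\mu$ be uniform on the strings $x\in\{0,1\}^k$ with these parities, identifying $x$ with the set $\{(i,x_i):i\in[k]\}$.

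Every conditional distribution is again uniform subject to parities on disjoint blocks. Choose one free coordinate from each block that has one. The chosen coordinates are mutually independent, and so are the other free coordinates. Superadditivity of KL divergence with respect to product measures, applied to both groups, bounds the sum of the marginal divergences by twice the joint divergence. This is $2$-entropic independence.

A nontrivial query assigns values to a set $P$ of coordinates. Its answer is zero if some fully assigned block has the wrong parity. Otherwise the answer is $2^{b-|P|}$, where $b$ is the number of fully assigned blocks.

Fix the levels below $j$ and a query. Let $f$ be the unassigned fraction of the coordinates outside those levels.

- Suppose that $f\le1/(10s_j)$. Expose the blocks of level $j$ in turn. Each is fully assigned with conditional probability at least $1-2fs_j\ge\frac45$, and hence violated with conditional probability at least $\frac25$. So level $j$ forces the answer zero, except with probability $(3/5)^g\le Q^{-5}$.
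- Suppose that $f>1/(10s_j)$. Then some block above level $j$ is fully assigned with probability at most $k(1-f)^{s_{j+1}}\le ke^{-g}\le Q^{-5}$.

In either case, deleting the constraints above level $j$ changes the answer with probability at most $Q^{-5}$.

Run the algorithm for $J-1$ rounds, answering round $j$ using only the levels up to $j$. Its queries in round $j$ then depend only on lower levels and its own randomness. This run agrees with the true run except with probability $JQ^{-4}$, and its output is independent of the parities at level $J$. So, on average over $\mu$, the true output lies in the support of $\mu$ with probability at most $2^{-g}+JQ^{-4}<\frac12$. For some $\mu$, the total variation error exceeds $\frac12$. ∎

## 7 Deferred proofs

*Proof of Lemma 5.* The first part is a local-to-global induction in the style of [AL20]. Condition on any coordinates of $X$, leaving at least two free. The remaining elements $X'_1,\dots,X'_{k'}$ of the full sample are a uniformly ordered sample from a conditional distribution $\mu'$, and $k'-1\ge k/2$.

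For a centered function $g$, put $G=\frac1{k'}\sum_ig(X'_i)$. Apply Definition 4 to $(1+\theta G)\mu'$ and let $\theta\to0$. This gives $\|\mathbb E[G\mid X'_1]\|^2\le\|G\|^2/(\alpha k')$. Since $\|G\|^2=\mathbb E[g(X'_1)G]$, Cauchy–Schwarz gives $k'\|G\|^2\le\|g\|^2/\alpha$. That is,
$$0\le\|g\|^2+(k'-1)\,\mathbb E[g(X'_1)g(X'_2)]\le\|g\|^2/\alpha.$$
The bilinear form $\mathbb E[g(X_1')g'(X_2')]$ is symmetric. It therefore has norm at most $\gamma=2/(\alpha k)$ on centered functions.

Suppose that $j\ge2$ coordinates of $X$ are free. For centered $f$, put $g_i=\mathbb E[f\mid X_i]$. Summing over free coordinates,
$$\sum_i\|g_i\|^2=\Big\langle f,\sum_ig_i\Big\rangle\le\|f\|\Big((1+\gamma(j-1))\sum_i\|g_i\|^2\Big)^{1/2}.$$
By the law of total variance,
$$(j-1)(1-\gamma)\operatorname{Var}f\le\sum_i\mathbb E\operatorname{Var}(f\mid X_i).$$
Let $c_j$ be the best constant in the first claim over all conditionings with $j$ free coordinates. Applying $c_{j-1}$ to each term on the right gives $c_j\le c_{j-1}/(1-\gamma)$. As $c_1=1$, we get $c_j\le(1-\gamma)^{-K}\le2$.

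For the second part, let $\nu$ be the law of $S\sim\mu$ given that $S$ contains the entries of $x_U$. Then $\mathcal D_{\rm KL}(\nu\,\|\,\mu)\le\Lambda$. Reveal the first $K-|U|$ elements of a uniformly ordered sample under $\nu$ and under $\mu$. By the chain rule, the expected divergence between the laws of the unrevealed parts never exceeds $\Lambda$. By entropic independence, each revealed element thus contributes at most $2\Lambda/(\alpha k)$ to the divergence.

The total divergence is at most $1/50$, so the total variation distance is at most $1/10$ by Pinsker's inequality. Under $\nu$, the revealed elements avoid $x_U$ with probability at least $1-|U|K/k\ge0.99$. Conditioned on this, they have the law of $X_{-U}$ given $X_U=x_U$. The required distance is therefore at most $0.11$. ∎

*Proof of Lemma 6.* The definition of the Appell tensors gives
$$e^{\Phi(u+v)-\Phi(u)-\Phi(v)}=1+\sum_{a,b\ge1}\frac{\langle\mathbb E[H_a\otimes H_b],\,u^{\otimes a}\otimes v^{\otimes b}\rangle}{a!\,b!}.$$
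Take logarithms, and differentiate $a$ times in $u$ and $b$ times in $v$ at zero. This expresses $\kappa_{a+b}$ as a sum over partitions of its indices in which every block contains both a row index and a column index.

A partition with $j$ blocks contributes $(-1)^{j-1}(j-1)!$ times a tensor product of matrices $\mathbb E[H_{a_i}H_{b_i}^\intercal]$, up to permutations of rows and columns. By Cauchy–Schwarz, each such matrix has operator norm at most $\lambda^{a_i+b_i}$. The coefficients have total absolute value at most $(a+b)^{a+b}\le R^{a+b}$. ∎
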